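\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\eub}[1]{\underline{E}#1}
\newcommand{\edub}[1]{\underline{\underline{E}}#1}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\VII}{\textup{(V$_{\mathrm{II}}$)}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\UNil}{UNil}
\DeclareMathOperator{\Wh}{Wh}

\numberwithin{equation}{section}
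\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Manifold models with discrete singular set]{On manifold models with discrete
singular set: a short proof of the theorems of Davis and L\"uck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{proper actions, manifold models, Poincar\'e pairs, Nielsen realization}
\subjclass[2020]{57N99, 57R67, 55R35}

\begin{document}

\begin{abstract}
We give a short proof of the existence and uniqueness theorems of Davis and L\"uck for
cocompact manifold models, with discrete singular set, of the classifying space for proper
actions. The homotopy theory comes down to adjusting one integer for each maximal finite
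subgroup, and the vanishing of the total surgery obstruction to a diagram chase. One of the
two $\UNil$-hypotheses of the existence theorem is not needed. We also fill a gap in the
original treatment of $\CAT$-groups with elements of order two.
\end{abstract}

\maketitle

\section{Introduction}

Consider a group extension
\begin{equation}\label{extension}
1 \to \pi \to \Gamma \to G \to 1
\end{equation}
in which $G$ is finite and $\pi$ is the fundamental group of a closed aspherical manifold.
A proper cocompact action of $\Gamma$ on a contractible manifold $M$ gives an action of $G$
on $M/\pi$ which induces the given homomorphism $G \to \Out(\pi)$. In this way Nielsen
realization leads to a question about the classifying space $\eub{\Gamma}$ for proper actions.

\begin{question}
Is $\eub{\Gamma}$ equivariantly homotopy equivalent to a cocompact $\Gamma$-manifold, and is
this manifold unique up to $\Gamma$-homeomorphism?
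\end{question}

Existence fails in general~\cite{BW,DaLe}. For models with discrete singular set, uniqueness
was analyzed by Connolly, Davis and Khan~\cite{CDK14,CDK15}, and the corresponding problem for
Poincar\'e pairs was solved by L\"uck~\cite{Lu}. Building on both, Davis and L\"uck~\cite{DL}
proved an existence theorem and a uniqueness theorem. For $G$ of odd prime order, Hilman,
Kirstein and Kremer~\cite{HKK} have since shown that the homological hypothesis of the existence
theorem is automatic, and Kremer~\cite{Kr} has constructed models with fixed sets of positive
dimension.

We give a short proof of the two theorems of Davis and L\"uck which uses no result
of~\cite{DL} or~\cite{Lu}. Section~\ref{sec:comparisons} lists the ideas that we take from
earlier work and the steps that we eliminate.

\subsection{Slice manifold models}

All manifolds are topological, and $d \ge 5$ throughout. An \emph{involution} is an element of
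order two. Let $\calm$ contain one group from each conjugacy class of non-trivial maximal
finite subgroups of $\Gamma$, and put $\Sigma = \coprod_{F \in \calm} \Gamma/F$.

\begin{definition}[Conditions on $\Gamma$]\
\begin{itemize}
\item[(M)] Exactly one maximal finite subgroup contains a given non-trivial finite subgroup;
\item[(NM)] The groups in $\calm$ are self-normalizing;
\item[\VII] Among the virtually cyclic subgroups that map onto $D_\infty$, each one lies in
exactly one maximal one;
\item[(FJ)] At least one of the following holds:
\begin{itemize}
\item[(a)] $\Gamma$ satisfies the Full Farrell--Jones Conjecture and \VII;
\item[(b)] $\Gamma$ is hyperbolic;
\item[(c)] $\Gamma$ is a $\CAT$-group, i.e., it has a proper cocompact isometric action on a
proper $\CAT$-space.
\end{itemize}
\end{itemize}
\end{definition}

A \emph{Swan complex} for a finite group $F$ is a free $(d-1)$-dimensional $F$-$CW$-complex
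$S_F \simeq S^{d-1}$, not necessarily finite. A \emph{slice system} is a choice of Swan
complexes $S_F$ for $F \in \calm$. Given a $\Gamma$-pair $(X,\partial X)$ with
$\partial X = \coprod_{F} \Gamma \times_F S_F$, let $\wh X$ be the result of attaching a cone to
each component of $\partial X$. The cone points form a copy of $\Sigma$.

\begin{definition}[Slice manifold model]
Let $N$ be a free proper cocompact $d$-dimensional $\Gamma$-manifold with
$\partial N = \coprod_F \Gamma \times_F S_F$, where the $S_F$ are Swan complexes homeomorphic to
$S^{d-1}$. If $M = \wh N$ is $\Gamma$-homotopy equivalent to $\eub{\Gamma}$, it is called a
\emph{slice manifold model} with \emph{complement} $N$ and \emph{slices} $S_F$.
\end{definition}

Suppose that $B\pi$ is homotopy equivalent to a closed $d$-manifold, or that $\Gamma$ has a
slice manifold model. Then Poincar\'e duality (with Shapiro's Lemma in the first case) gives
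\begin{equation}\label{duality}
H^d(\Gamma;\Z\Gamma) \cong \Z^w, \qquad H^k(\Gamma;\Z\Gamma) = 0 \quad \text{for } k \ne d,
\end{equation}
where $\Z^w$ is $\Z$ with the action of a character $w \colon \Gamma \to \{\pm 1\}$. This is the
orientation character of every slice manifold model. An orientation of a Swan complex determines
a twisted fundamental class $[S_F/F]$, whose image in the twisted homology of $BF$ is denoted by
$\kappa(S_F)$.

\begin{definition}[Condition (S)]
An oriented slice system satisfies (S) if each $F$ acts on $H_{d-1}(S_F)$ through $w$, and the
boundary map
\[
H_d^\Gamma(\Sigma \times E\Gamma \to E\Gamma;\Z^w) \to
H_{d-1}^\Gamma(\Sigma \times E\Gamma;\Z^w) = \bigoplus_{F \in \calm} H_{d-1}(BF;\Z^w)
\]
sends a generator of its source to $(\kappa(S_F))_F$. (The source is infinite cyclic in the
situation of Theorem~\ref{the:existence}, see Section~\ref{sec:complements}.)
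\end{definition}

\subsection{Main theorems}

\begin{theorem}[Existence]\label{the:existence}
Let $\Gamma$ be an extension~\eqref{extension} with the following properties:
\begin{enumerate}
\item $B\pi$ is homotopy equivalent to a closed manifold of dimension $d \ge 5$;
\item $\Gamma$ satisfies \textup{(M)}, \textup{(NM)} and \textup{(FJ)}, and $\eub{\Gamma}$ has
a finite model;
\item Some oriented slice system $\{S_F\}$ satisfies \textup{(S)};
\item\label{hyp:involution} $\Gamma$ has no involution, or $d \equiv 0,3 \pmod 4$.
\end{enumerate}
Then $\Gamma$ has a slice manifold model. The slices of every slice manifold model are
equivariantly homotopy equivalent to the $S_F$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{the:uniqueness}
Let $\Gamma$ satisfy \textup{(FJ)}. Let $M$ and $M'$ be slice manifold models of dimension
$d \ge 5$, with complements $N$, $N'$ and slices $S_F$, $S_F'$. Assume that $\Gamma$ has no
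involution, or that $d \equiv 0,1 \pmod 4$. Then:
\begin{enumerate}
\item\label{uni:homeo} $M$ and $M'$ are $\Gamma$-homeomorphic;
\item\label{uni:hcob} $S_F$ and $S'_F$ are $F$-$h$-cobordant for all $F \in \calm$;
\item\label{uni:simple} If every $F \in \calm$ has cyclic Sylow $2$-subgroups and admits a simple
$F$-homotopy equivalence $S_F \to S_F'$, then $N$ and $N'$ are $\Gamma$-homeomorphic, and hence
$S_F$ and $S'_F$ are $F$-homeomorphic.
\end{enumerate}
\end{theorem}

\begin{remark}[The original formulation]
These statements contain~\cite[Theorems~1.16 and~1.21]{DL}. Hyperbolicity and the Full
Farrell--Jones Conjecture pass from $\pi$ to $\Gamma$. In cases (b) and (c) a finite model for
$\eub{\Gamma}$ always exists~\cite{MS,On}. The last hypothesis of each theorem in~\cite{DL} is a
list of five alternatives. By Lemma~\ref{lem:singular}~\eqref{sing:involution}
and~\eqref{unil}, the list for uniqueness amounts to our hypothesis, and the list for existence
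amounts to ``$\Gamma$ has no involution, or $d \equiv 0 \pmod 4$''. Thus we gain the case
$d \equiv 3 \pmod 4$. For even $d$, the hypotheses of~\cite{DL} on $w$ and on the slice system
give our condition (S). For odd $d$, the hypotheses of their existence theorem force $\calm$ to be
empty.
\end{remark}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Singular sets and Swan complexes}\label{sec:singular}

A \emph{singular set} for $\Gamma$ is a $\Gamma$-set with finitely many orbits and finite
isotropy groups, in which each non-trivial finite subgroup has exactly one fixed point.

In both theorems $\Sigma$ is a singular set. In Theorem~\ref{the:existence} the fixed point
property is (M) together with (NM), and $\calm$ is finite because $\eub{\Gamma}$ has a finite model.
In Theorem~\ref{the:uniqueness} the action is cocompact, and $\Sigma^H = M^H$ is both discrete
and contractible for finite $H \ne 1$.

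Until the end of Section~\ref{sec:structure}, $\Sigma = \coprod_{F \in \calm}\Gamma/F$ may be any
singular set. So it may have free orbits, and the trivial group may occur repeatedly in $\calm$.
This allows us to apply all results to $\pi$ as well as to $\Gamma$, with the same set $\Sigma$.

\begin{lemma}\label{lem:singular}
Let $\Gamma$ be an infinite group with singular set $\Sigma$.
\begin{enumerate}
\item\label{sing:model} The join $\Sigma * E\Gamma$ is a model for $\eub{\Gamma}$. If $\Sigma$ has
no free orbit and $\eub{\Gamma}$ has a finite model, then some finite model is built from
$\Sigma$ by attaching free cells;
\item\label{sing:vc} An infinite virtually cyclic subgroup is isomorphic to $\Z$ or $D_\infty$;
\item\label{sing:normalizer} An infinite dihedral subgroup $V$ has trivial centralizer. Its
normalizer $N_\Gamma V$ is infinite dihedral, and $[N_\Gamma V:V] \le 2$;
\item\label{sing:involution} If $\Gamma$ contains an involution, it contains $D_\infty$.
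\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{sing:model} The join is contractible, and its fixed set under a finite group $H \ne 1$ is
the point $\Sigma^H$. Let $Y$ be a finite model and $Y^{>1}$ its non-free part. A
$\Gamma$-homotopy equivalence $Y \to \Sigma * E\Gamma$ restricts to a $\Gamma$-homotopy
equivalence $Y^{>1} \to \Sigma$. Hence $\Sigma \cup_{Y^{>1}} Y$ is a model as required.

\eqref{sing:vc} The normalizer of a finite group $H \ne 1$ fixes $\Sigma^H$ and is therefore
finite. So an infinite subgroup normalizes no such $H$. Now use that an infinite virtually cyclic
group maps onto $\Z$ or $D_\infty$ with finite kernel.

\eqref{sing:normalizer} The centralizer of $V$ centralizes an involution, so it is finite. It is
normalized by $V$, so it is trivial. Hence $N_\Gamma V/V$ embeds into $\Out(D_\infty) = \Z/2$,
and~\eqref{sing:vc} applies to $N_\Gamma V$.

\eqref{sing:involution} The orbits of $\Sigma$ are infinite, so two conjugates of the involution
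fix different points. The dihedral group they generate has no fixed point and must be infinite.
\end{proof}

We use the following classical facts on Swan complexes,
see~\cite{Sw}, \cite[Section~4]{WaP} and~\cite[Section~II.4]{tD}.
\begin{itemize}
\item[(Sw1)] $S_F/F$ is a finitely dominated Poincar\'e complex, and $\kappa(S_F)$ has order $|F|$.
\item[(Sw2)] A non-trivial element of $F$ acts with degree $(-1)^d$, so $|F| \le 2$ for odd $d$.
The Sylow subgroups of $F$ at odd primes are cyclic.
\item[(Sw3)] The $F$-maps between two oriented Swan complexes are classified up to $F$-homotopy
by their degrees, and these degrees fill exactly one residue class modulo $|F|$.
\end{itemize}
By (Sw2), in the situation of either theorem we have
\begin{equation}\label{orientation}
w(g) = \varepsilon := (-1)^d \quad \text{for every } g \ne 1 \text{ of finite order.}
\end{equation}
We assume~\eqref{duality} and~\eqref{orientation} from now on.

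\section{Computing the $K$- and $L$-theory}\label{sec:KL}

Let $H^\Gamma_*(-;\bfK)$ and $H^\Gamma_*(-;\bfL)$ be the equivariant homology theories
of~\cite{DL98} whose values on $\Gamma/H$ are $K_*(\Z H)$ and
$L_*^{\langle -\infty\rangle}(\Z H,w)$. Let $\edub{\Gamma}$ be the classifying space for the
virtually cyclic subgroups. The Full Farrell--Jones Conjecture implies that
$\edub{\Gamma} \to \pt$ induces isomorphisms in both theories. The conjecture holds for hyperbolic
groups and $\CAT$-groups, and passes to subgroups and to overgroups of finite index,
see~\cite{BL,LuB}. The groups $\Wh_j(\Gamma) = H_j^\Gamma(E\Gamma \to \pt;\bfK)$ are
$\Wh(\Gamma)$ for $j=1$, $\widetilde K_0(\Z\Gamma)$ for $j=0$, and $K_j(\Z\Gamma)$ for $j<0$.

We need the known values of $H_n^V(\eub{V} \to \pt;\bfE)$ for $V = \Z$ and $V = D_\infty$. For
$V = \Z$ they vanish in both theories, by the splitting theorems of Bass--Heller--Swan and
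Shaneson--Wall. For $V = D_\infty$ they vanish in $K$-theory~\cite[Corollary~3.27]{DKR}. In
$L$-theory the assembly map $H_n^{D_\infty}(\eub{D_\infty};\bfL) \to H_n^{D_\infty}(\pt;\bfL)$ is
injective, and its cokernel is Cappell's group
\[
U_n := \UNil_n(\Z;\Z^\varepsilon,\Z^\varepsilon),
\]
see~\cite{Ca,CDK14}. For $\varepsilon = 1$ this group vanishes exactly when
$n \equiv 0,1 \pmod 4$~\cite{BR,CD,CR}, and changing $\varepsilon$ shifts $n$ by
two~\cite{Ca}. Therefore
\begin{equation}\label{unil}
U_d = 0 \iff d \equiv 0,3 \pmod 4, \qquad U_{d+1} = 0 \iff d \equiv 0,1 \pmod 4.
\end{equation}

\begin{proposition}\label{pro:KL}
Suppose that $\Gamma$ satisfies \textup{(FJ)}. Then:
\begin{enumerate}
\item\label{KL:K} The map $\bigoplus_{F \in \calm} \Wh_j(F) \to \Wh_j(\Gamma)$ is bijective for
all $j$;
\item\label{KL:L} $H_n^\Gamma(\eub{\Gamma} \to \pt;\bfL) = 0$ if $\Gamma$ has no involution or if
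$U_n = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\bfE = \bfK$ or $\bfL$ consider the $\Gamma$-homology theory
\[
\calu_*(Z) = H_*^\Gamma(\eub{\Gamma} \times Z \to Z;\bfE).
\]
We have $\calu_*(\Gamma/V) = H_*^V(\eub{V} \to \pt;\bfE)$. Since
$\eub{\Gamma} \times \edub{\Gamma} \simeq \eub{\Gamma}$, the Farrell--Jones Conjecture gives
$\calu_*(\edub{\Gamma}) = H_*^\Gamma(\eub{\Gamma} \to \pt;\bfE)$.

\eqref{KL:K} For $\bfE = \bfK$ the theory $\calu_*$ vanishes on all orbits in $\edub{\Gamma}$, by
Lemma~\ref{lem:singular}~\eqref{sing:vc}. So $H_*^\Gamma(\eub{\Gamma} \to \pt;\bfK) = 0$. The
join $\Sigma * E\Gamma = \eub{\Gamma}$ is the homotopy pushout of
$\Sigma \leftarrow \Sigma \times E\Gamma \to E\Gamma$, and excision gives
\[
\bigoplus_F \Wh_j(F) = H_j^\Gamma(\Sigma \times E\Gamma \to \Sigma;\bfK)
\cong H_j^\Gamma(E\Gamma \to \eub{\Gamma};\bfK) \cong \Wh_j(\Gamma).
\]

\eqref{KL:L} Assume \VII. Let $\Lambda$ be the set of maximal infinite dihedral subgroups, with
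the conjugation action. By Lemma~\ref{lem:singular}~\eqref{sing:normalizer} each element of
$\Lambda$ is its own stabilizer, so each infinite dihedral subgroup fixes exactly one point of
$\Lambda$. Hence $\edub{\Gamma} = \Lambda * E$, where $E$ is the classifying space for the
subgroups that are finite or infinite cyclic. The theory $\calu_*$ vanishes on all orbits outside
$\Lambda$. Thus $\calu_n(\edub{\Gamma}) = \calu_n(\Lambda) = \bigoplus_{\Lambda/\Gamma} U_n$,
which proves the claim.

Condition \VII{} is vacuous if there is no involution, and it holds for hyperbolic
groups~\cite[Example~3.6]{LW}. The one remaining case, a $\CAT$-group with involutions which
violates \VII, is treated in Section~\ref{sec:cat}.
\end{proof}

\section{Poincar\'e complements}\label{sec:complements}

In this section $\otimes$ is taken over $\Z\Gamma$.

\begin{definition}[Complement]
A \emph{complement} is a free $\Gamma$-$CW$-pair $(X,\partial X)$ such that
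$\partial X = \coprod_F \Gamma \times_F S_F$ for a slice system, $X$ is built from $\partial X$
with finitely many equivariant cells of dimension at most $d$, and $\wh X$ is contractible. It is a
\emph{Poincar\'e complement} if $(X/\Gamma,\partial X/\Gamma)$ is a $d$-dimensional Poincar\'e
pair with orientation character $w$.
\end{definition}

The space $\wh X$ is then a model for $\eub{\Gamma}$. By a handle decomposition, the complement of
a slice manifold model is homotopy equivalent, relative to its boundary, to a Poincar\'e
complement.

\subsection{The fundamental class}

Let $(X,\partial X)$ be a complement. Put $C = C_*(X,\partial X)$ and $A = H_{d-1}(\partial X)$, and
regard $A$ as the module of cycles in $C_{d-1}(\partial X)$. We make three observations.
\begin{itemize}
\item[(C1)] If we ignore the action, attaching a cone to a boundary component is, up to homotopy,
attaching a $d$-cell. So $X$ is $(d-2)$-connected, $A \to H_{d-1}(X)$ is bijective, and
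$H_d(X) = 0$.
\item[(C2)] If $\Sigma \ne \emptyset$, then $H_*(C) = H_*(\wh X,\Sigma)$ is concentrated in degree
one, where it is the kernel of the augmentation $\Z\Sigma \to \Z$.
\item[(C3)] Collapsing each cone to a point turns $\wh X$ into a finite model $Y$ with
$C = C_*(Y,\Sigma)$, and $H^*_c(Y) = H^*(\Gamma;\Z\Gamma)$, see~\cite[Section~VIII.7]{Br}.
By~\eqref{duality}, the cohomology $H^*(C;\Z\Gamma) = H_c^*(Y,\Sigma)$ is
$H^0_c(\Sigma) = H^0_\Gamma(\partial X;\Z\Gamma)$ in degree one, $\Z^w$ in degree $d$, and zero
otherwise.
\end{itemize}

Since $C$ is finite, free and $d$-dimensional, we have
\[
H_d(\Z^w \otimes C) = \Hom_{\Z\Gamma}\bigl(H^d(C;\Z\Gamma),\Z^w\bigr) \cong \Z,
\]
and $H^d(C;E) = H^d(C;\Z\Gamma) \otimes E$ for every $\Z\Gamma$-module $E$. Let
$z \in \Z^w \otimes C_d$ be a generating cycle. For a homomorphism $c \colon C_d \to E$ write $c(z)$
for $(1 \otimes c)(z)$. It follows that evaluation on $z$ is an isomorphism
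\begin{equation}\label{evaluation}
H^d(C;E) \xrightarrow{\cong} \Z^w \otimes E, \qquad [c] \mapsto c(z).
\end{equation}
Orient the $S_F$ and define integers $m_F$ by $\partial z = \sum_F m_F [S_F/F]$. The group
$\Z^w \otimes A$ is free abelian on the classes $[S_F]$, and the inclusion
$A \subseteq C_{d-1}(\partial X)$ induces
\begin{equation}\label{norm}
\Z^w \otimes A \to H^\Gamma_{d-1}(\partial X;\Z^w), \qquad [S_F] \mapsto |F| \cdot [S_F/F].
\end{equation}

\begin{lemma}\label{lem:duality}
A complement is a Poincar\'e complement if and only if $m_F = \pm 1$ for all $F$.
\end{lemma}

\begin{proof}
The condition says that $\partial z$ is a fundamental class of $\partial X/\Gamma$, so it is
necessary. Suppose that it holds. We have to show that
\[
- \cap z \colon H^k(C;\Z\Gamma) \to H_{d-k}(X)
\]
is bijective. By (C1) and (C3) both sides vanish unless $k = 1$ or $k = d$. For $k = d$ the map
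is~\eqref{evaluation}. For $k=1$, the isomorphisms in (C1) and (C3) identify it up to sign with
$- \cap \partial z \colon H^0_\Gamma(\partial X;\Z\Gamma) \to H_{d-1}(\partial X)$, which is
bijective by (Sw1).
\end{proof}

\subsection{Existence and uniqueness of Poincar\'e complements}

\begin{proposition}\label{pro:Pexistence}
In the situation of Theorem~\ref{the:existence} there is a finite Poincar\'e complement whose Swan
complexes are equivariantly homotopy equivalent to the given ones.
\end{proposition}

\begin{proof}
Put $\partial X = \coprod_F \Gamma \times_F S_F$. Let $Y$ be a finite model for $\eub{\Gamma}$ built
from $\Sigma$ with free cells.

\emph{The cells below dimension $d$.} For every $K \supseteq \partial X$ the pair $(\wh K,K)$ is
$(d-1)$-connected. So we can start from $\Sigma \simeq \wh{\partial X}$ and copy the cells of the
skeleton $Y_{d-1}$ one at a time, deforming each attaching map off the cones. We obtain a
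$(d-1)$-dimensional complex $K$, built from $\partial X$ with finitely many free cells, such that
$\wh K \simeq Y_{d-1}$. It is $(d-2)$-connected. With $P = H_{d-1}(\wh K)$, the homology sequence
of $(\wh K,K)$ reads
\begin{equation}\label{extension_of_P}
0 \to A \to H_{d-1}(K) \to P \to 0.
\end{equation}
The modules $C_k(Y)$ for $k \ge d$ form a finite free resolution of $P$, and
$\Ext^k(P,\Z\Gamma) = H_c^{d+k}(Y) = 0$ for $k \ge 1$. So the top differential of the resolution
is split injective, and by induction on its length $P$ is stably free. After adding trivially
attached free $(d-1)$-cells to $K$, we may assume that $P$ is free.

\emph{The top cells.} Choose a section $\sigma \colon P \to H_{d-1}(K) = \pi_{d-1}(K)$
of~\eqref{extension_of_P}, and attach free $d$-cells to $K$ along the image of a basis. Call the
result $X$. Then $\wh X$ is simply connected and acyclic, so $(X,\partial X)$ is a complement. If
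$\Sigma$ is empty, we are done by Lemma~\ref{lem:duality}. So let $\Sigma \ne \emptyset$.

By (C2), the classifying map from $\partial X \to X$ to $\Sigma \times E\Gamma \to E\Gamma$ induces
a homotopy equivalence of relative chain complexes. So condition (S) says, for a suitable sign of
$z$, that $m_F\, \kappa(S_F) = \kappa(S_F)$ for all $F$. By (Sw1) this means
$m_F \equiv 1 \pmod{|F|}$.

Now replace $\sigma$ by $\sigma + c$ for a homomorphism $c \colon C_d = P \to A$. This changes
neither $C$ nor $z$, and it adds to $\partial z$ the image of $c(z)$ under~\eqref{norm}. The element
$z$ generates the kernel of a map of free abelian groups, so its coordinates in a basis of $P$ have
greatest common divisor one. Hence $c(z)$ can be any element of $\Z^w \otimes A$, and we can
arrange $m_F = 1$ for all $F$. By Lemma~\ref{lem:duality} we then have a Poincar\'e complement.

\emph{Finiteness.} Both $C$ and $C_*(X) \simeq C^{d-*}$ are finite and free up to homotopy. So the
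finiteness obstruction of $C_*(\partial X)$ vanishes in $\widetilde K_0(\Z\Gamma)$. By
Proposition~\ref{pro:KL}~\eqref{KL:K}, that of each $S_F/F$ vanishes in $\widetilde K_0(\Z F)$.
Thus $S_F$ is $F$-homotopy equivalent to a finite Swan complex~\cite{WaF}, and we repeat the
construction with these.
\end{proof}

\begin{proposition}\label{pro:Puniqueness}
Any two Poincar\'e complements $(X,\partial X)$ and $(X',\partial X')$ are related by a
$\Gamma$-homotopy equivalence of pairs which maps each $S_F$ to $S'_F$.
\end{proposition}

\begin{proof}
If $\Sigma$ is empty, both are models for $E\Gamma$. Otherwise choose cellular $F$-maps
$f_F \colon S_F \to S'_F$. By (C1) they extend to a cellular $\Gamma$-map
$f \colon X_{d-1} \to X'$. Let $c \colon C_d \to \pi_{d-1}(X') = A'$ be the cocycle obstructing an
extension to $X$, and write $c(z) = \sum_F c_F [S'_F]$.

For a $d$-cell $e$, the cycles $f(\partial e)$ and $c(e)$ are homologous in $X'$. As
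$H_d(X') = 0$, there is a unique $g(e) \in C_d(X') = C'_d$ with
\begin{equation}\label{degree}
\partial g(e) = f(\partial e) - c(e) \quad \text{in } C_{d-1}(X').
\end{equation}
Together $g$ and $f$ form a chain map $C \to C'$ which induces the identity on the module in (C2).
It is therefore a chain homotopy equivalence, and its homotopy class does not depend on $f$.
Take $z' = g(z)$, and orient all Swan complexes so that $m_F = m'_F = 1$.
Evaluating~\eqref{degree} on $z$ and using~\eqref{norm}, we get
\[
1 = \deg(f_F) - |F| \cdot c_F.
\]
By (Sw3) we can therefore choose all $f_F$ of degree one. Then $c(z) = 0$, and $[c] = 0$
by~\eqref{evaluation}. So the $f_F$ extend to a $\Gamma$-map $X \to X'$. It is a homotopy
equivalence on the boundary, and hence also on $X$, by (C1). Since the actions are free, it is a
$\Gamma$-homotopy equivalence of pairs.
\end{proof}

\section{The structure groups of a complement}\label{sec:structure}

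Let $B$ be a finite $CW$-pair with an orientation character $w$, by which all homology groups of
$B$ are twisted. Let $L^h_n(B)$ be the relative Wall group of its pair of fundamental groupoids.
Ranicki's periodic structure groups are the relative terms of the assembly map,
\[
\cdots \to H_n(B;\bfL(\Z)) \to L_n^h(B) \to \cals^{\per}_n(B) \to H_{n-1}(B;\bfL(\Z)) \to \cdots.
\]
Using the $1$-connective cover $\bfL(\Z)\langle 1\rangle$ as coefficients defines $\cals_n(B)$. The
cofiber of $\bfL(\Z)\langle 1\rangle \to \bfL(\Z)$ has $\pi_0 = \Z$ and no homotopy in positive
degrees. So for $\dim B \le d$ there is an exact sequence
\begin{equation}\label{five_terms}
0 \to \cals_{d+1}(B) \to \cals^{\per}_{d+1}(B) \to H_d(B;\Z^w) \to \cals_d(B) \to \cals^{\per}_d(B).
\end{equation}

We quote the main theorems of surgery theory in the following form,
see~\cite[Sections~17 and~18, pages~207--208, Appendix~A]{RaT} and~\cite{WaS}.

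\begin{theorem}[Wall, Ranicki]\label{the:surgery}
Let $B$ be a finite $d$-dimensional Poincar\'e pair.
\begin{enumerate}
\item\label{sur:tso} The total surgery obstruction $s(B) \in \cals_d(B)$ vanishes if $B$ is
homotopy equivalent to a compact manifold with boundary. The converse holds for $d \ge 6$, and for
$d = 5$ if the boundary is empty;
\item\label{sur:transfer} A finite covering $B' \to B$ induces transfer maps which commute with the
maps in~\eqref{five_terms} and send $s(B)$ to $s(B')$;
\item\label{sur:hcob} If $B$ is a compact manifold, $d \ge 5$ and $\cals_{d+1}(B) = 0$, then
every homotopy equivalence of pairs from a compact manifold to $B$ is $h$-cobordant, as a map of
pairs, to the identity.
\end{enumerate}
\end{theorem}

Assertion~\eqref{sur:transfer} can be read off from Ranicki's construction. The groups are
cobordism groups of quadratic complexes with one piece for each simplex of $B$, and the transfer
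copies each piece to the simplices above it. The pieces of $s(B)$ are the desuspended cones of the
local duality maps, which are the same for $B$ and $B'$.

A four-dimensional boundary causes no problem in~\eqref{sur:hcob}. The hypothesis says that the
surgery obstruction map is injective for $B$ and surjective for $B \times [0,1]$. So there is a
normal bordism to the identity with vanishing obstruction, and surgery is needed only on this
bordism and its side, which have dimensions $d+1$ and $d$.

\begin{proposition}\label{pro:structure}
Let $\Gamma$ satisfy \textup{(FJ)}, let $(X,\partial X)$ be a finite complement, and put
$B = (X/\Gamma,\partial X/\Gamma)$. If $\Gamma$ has no involution or if $U_n = 0$, then
$\cals_n^{\per}(B) = 0$.
\end{proposition}

\begin{proof}
The pair of fundamental groupoids of $B$ is equivalent to $\coprod_F F \to \Gamma$. For $j \le 0$
consider the relative Rothenberg sequence, see~\cite[Section~2.5]{RaE} and~\cite[Section~17]{RaL}.
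It has the form
\[
\cdots \to L_n^{\langle j+1\rangle}(B) \to L_n^{\langle j\rangle}(B) \to
\wh H^n\Bigl(\Z/2;\bigoplus_F \Wh_j(F) \to \Wh_j(\Gamma)\Bigr) \to \cdots.
\]
The relative Tate groups vanish by Proposition~\ref{pro:KL}~\eqref{KL:K}. Hence
\[
L_n^h(B) = L_n^{\langle 1\rangle}(B) \cong L_n^{\langle -\infty\rangle}(B)
= H_n^\Gamma(\Sigma \to \pt;\bfL).
\]
Since $X$ is free and $\wh X = \eub{\Gamma}$, excision gives
\[
H_n(B;\bfL(\Z)) \cong H_n^\Gamma(X,\partial X;\bfL) \cong H_n^\Gamma(\Sigma \to \eub{\Gamma};\bfL).
\]
In these terms the assembly map is induced by $\eub{\Gamma} \to \pt$,
see~\cite[Appendix~B]{CDK14}. By Proposition~\ref{pro:KL}~\eqref{KL:L} it is surjective in degree
$n$ and injective in degree $n-1$.
\end{proof}

\section{Existence of manifold models}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{the:existence}]
Let $(X,\partial X)$ be the finite Poincar\'e complement of Proposition~\ref{pro:Pexistence}, and let
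$B$ and $B'$ be its quotients by $\Gamma$ and by $\pi$.

The pair $(X,\partial X)$ is also a Poincar\'e complement for $\pi$ and the free $\pi$-set $\Sigma$.
We get another one from a closed manifold model for $B\pi$, by deleting the interiors of
$|\Sigma/\pi|$ disjoint locally flat disks and passing to the universal covering. By
Proposition~\ref{pro:Puniqueness} the two are equivalent. Hence $s(B') = 0$.

Proposition~\ref{pro:structure} gives $\cals^{\per}_d(B) = 0$ by
hypothesis~\eqref{hyp:involution} and~\eqref{unil}, and it gives $\cals^{\per}_{d+1}(B') = 0$ because
$\pi$ is torsionfree. So~\eqref{five_terms} and the transfer yield a commutative diagram with exact
rows
\[
\xymatrix{
 & H_d(B;\Z^w) \ar[r] \ar[d] & \cals_d(B) \ar[r] \ar[d] & 0 \\
0 \ar[r] & H_d(B';\Z^w) \ar[r] & \cals_d(B'). &
}
\]
The left vertical map is injective, since its composite with the projection is multiplication by
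$|G|$ on an infinite cyclic group. Hence the right vertical map is injective. It sends $s(B)$ to
$s(B') = 0$, so $s(B) = 0$.

If $d = 5$, then $\partial X$ is empty by hypothesis~\eqref{hyp:involution} and (Sw2). Thus
Theorem~\ref{the:surgery}~\eqref{sur:tso} applies in all cases, and $(X,\partial X)$ is
$\Gamma$-homotopy equivalent to a free proper cocompact $\Gamma$-manifold $(N,\partial N)$. We have
$\partial N = \coprod_F \Gamma \times_F S'_F$, where each $S'_F$ is a closed manifold of dimension
at least five which is $F$-homotopy equivalent to $S_F$. It is a sphere by the generalized
Poincar\'e Conjecture, and $S'_F/F$ has a $CW$-structure,
see~\cite[Essay~III]{KS} and~\cite[Section~9.2]{FQ}. So $\wh N \simeq \wh X = \eub{\Gamma}$ is a slice
manifold model.

The assertion about the slices of an arbitrary model is Proposition~\ref{pro:Puniqueness}.
\end{proof}

\section{Uniqueness of manifold models}\label{sec:uniqueness}

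The $h$-cobordisms on $S_F/F$ are classified by their torsion, every element of $\Wh(F)$ occurs,
and in particular they are invertible. For $d \ge 6$ this is the $s$-Cobordism Theorem. For $d = 5$
we have $F = \Z/2$ and $\Wh(F) = 0$, and it is~\cite[Theorem~7.1A]{FQ}. Below, all cobordisms and
homeomorphisms are equivariant, and torsions are those of the quotients.

\begin{proof}[Proof of Theorem~\ref{the:uniqueness}]
Proposition~\ref{pro:Puniqueness} provides a $\Gamma$-homotopy equivalence
$(N,\partial N) \to (N',\partial N')$. The group $\cals_{d+1}(N'/\Gamma,\partial N'/\Gamma)$ vanishes
by~\eqref{unil}, Proposition~\ref{pro:structure} and~\eqref{five_terms}. So
Theorem~\ref{the:surgery}~\eqref{sur:hcob} gives an $h$-cobordism $W$ from $N$ to $N'$ with
$\partial W = N \cup V \cup N'$, where $V$ is an $h$-cobordism from $\partial N$ to $\partial N'$.

By Proposition~\ref{pro:KL}~\eqref{KL:K} there is an $h$-cobordism $T$ on $\partial N$ whose torsion
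in $\bigoplus_F \Wh(F)$ maps to $\tau(W,N) \in \Wh(\Gamma)$. Since $T$ is invertible, we can write
$V = T \cup T'$ for an $h$-cobordism $T'$. Then $\tau(W,N \cup T) = 0$. Hence $W$ is an
$s$-cobordism, relative to the boundary, from $N \cup T$ to $N' \cup T'$, and these two manifolds are
homeomorphic. Attaching an inverse of $T'$ to both of them gives
\begin{equation}\label{collar}
N' \cong N \cup_{\partial N} R
\end{equation}
for an $h$-cobordism $R = \coprod_F \Gamma \times_F R_F$ on $\partial N$. All three assertions follow
from~\eqref{collar}.

\eqref{uni:homeo} The Eilenberg swindle gives homeomorphisms relative to $\partial N$
\[
R \cup \bigl(\partial N' \times [0,\infty)\bigr) \cong R \cup R^{-1} \cup R \cup R^{-1} \cup \cdots
\cong \partial N \times [0,\infty).
\]
Compactify each component by one point and attach $N$. The left side becomes $M'$, and the right
side becomes $M$.

\eqref{uni:hcob} The only $F$-invariant component of $\partial N'$ is $S'_F$. So $R_F$ is an
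$h$-cobordism from $S_F$ to $S'_F$.

\eqref{uni:simple} It suffices to show that the torsion $\tau = \tau(R_F,S_F) \in \Wh(F)$ vanishes for
each $F$. As $\Wh(\Z/2) = 0$, we may assume $|F| \ge 3$. Then $d$ is even and $w|_F$ is trivial. By
the duality formula~\cite[Section~10]{Mi}, the $F$-homotopy equivalence $S_F \to S'_F$ defined by
$R_F$ has torsion $\tau + \overline\tau$. Since $1 \not\equiv -1 \pmod{|F|}$, (Sw3) shows that all
$F$-homotopy equivalences $S_F \to S'_F$ are $F$-homotopic. One of them is simple, so
$\tau + \overline\tau = 0$.

For a finite group $F$, the torsion subgroup of $\Wh(F)$ is $SK_1(\Z F)$, the involution is trivial on
$\Wh(F)/SK_1(\Z F)$, and $SK_1(\Z F) = 0$ if all Sylow subgroups are cyclic,
see~\cite[Theorem~7.4, Corollary~7.5, Theorem~14.2]{Ol}. They are cyclic in our case, by the
hypothesis and (Sw2). So $2\tau = 0$ in a torsionfree group, and $\tau = 0$.
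\end{proof}

\section{$\CAT$-groups with involutions}\label{sec:cat}

The proofs are now complete for all groups satisfying \VII. In~\cite{DL} the $\CAT$-case is reduced
to that case by Lemma~2.1~(7), according to which a $\CAT$-group satisfies \VII{} as soon as its
non-trivial finite subgroups have finite normalizers. This is not true in general.

\begin{example}
Amalgamate two copies $V_1$, $V_2$ of $D_\infty$ along a subgroup $V$ of index three. The amalgam acts
on its trivalent Bass--Serre tree, and on $\R$ through the fold map to $D_\infty$. The action on the
product is proper and cocompact, so the amalgam is a $\CAT$-group. Its non-trivial finite subgroups
have order two. An involution in $V_i$ fixes exactly one point of $V_i/V$. So the fixed subtree of an
involution is a single edge. Its normalizer lies in the stabilizer of this edge, which is infinite
dihedral, and hence has order two. Thus (M) and (NM) hold. But \VII{} fails, since $V$ lies in both
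$V_1$ and $V_2$, and no virtually cyclic subgroup contains them both.
\end{example}

This group does not satisfy~\eqref{duality}, and we do not know whether~\eqref{duality} forces \VII{}
for $\CAT$-groups with a singular set. The following argument avoids \VII. It uses induction and
restriction in the manner of the Verschiebung and Frobenius operators on Nil- and $\UNil$-groups,
compare~\cite{CD}.

\begin{proof}[Proof of Proposition~\ref{pro:KL}~\eqref{KL:L} for $\CAT$-groups]
Write $D = D_\infty = \langle a,t \mid a^2 = 1,\ ata = t^{-1}\rangle$. For an embedding
$\phi \colon D \to \Gamma$ let $\ell(\phi)$ be the translation length of $\phi(t)$. These numbers are
invariant under conjugation and have a positive lower bound, and $\phi(t)^m$ has translation length
$m \cdot \ell(\phi)$ for $m \ge 1$, see~\cite[II.6.8 and~II.6.10]{BH}.

Let $\calo$ be the monoid of the endomorphisms
\[
f_{m,k} \colon D \to D, \qquad t \mapsto t^m, \quad a \mapsto at^k \qquad (m \ge 1,\ k \in \Z),
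\]
taken up to conjugation by powers of $t$. So only the parity of $k$ matters, and
$f_{m,k}f_{m',k'} = f_{mm',k+mk'}$. Each injective endomorphism of $D$ is conjugate to exactly one
element of $\calo$. For odd primes $p$ the elements $x_p = f_{p,0}$ are central, and
\[
\Z\calo = \Z\calo_2[x_3,x_5,x_7,\dots],
\]
where $\calo_2$ consists of the $f_{m,k}$ with $m$ a power of two. By~\eqref{orientation} all
embeddings respect the orientation characters, and $w(t) = 1$. Conjugation by $g$ acts on $L$-theory
as $w(g)$. So induction makes $U_n$ a left $\Z\calo$-module.

\emph{Step 1: The spectral sequence.} For a $\Gamma$-set $Z$ define the right $\Z\calo$-module
\[
J(Z) = \Z^w \otimes_{\Z\Gamma} \bigoplus_{\phi \colon D \hookrightarrow \Gamma} \Z\bigl[Z^{\phi(D)}\bigr],
\]
where $\Gamma$ conjugates the embeddings and $\calo$ acts by precomposition. A pair $(\phi,x)$ with
$x \in Z^{\phi(D)}$ induces a map $U_n \to \calu_n(Z)$. These maps combine to a natural map
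$J(Z) \otimes_{\Z\calo} U_n \to \calu_n(Z)$. It is bijective for $Z = \Gamma/V$ with $V$ virtually
cyclic. Indeed, $J(\Gamma/V)$ is free of rank one if $V \cong D$, and otherwise both sides vanish.

By Lemma~\ref{lem:singular}~\eqref{sing:normalizer}, $\Gamma$ permutes the embeddings freely. The fixed
sets $\edub{\Gamma}^{\phi(D)}$ are contractible. Hence applying $J$ to the cells of $\edub{\Gamma}$ gives
a free resolution of $J := J(\pt)$. So the skeletal spectral sequence converging to
$\calu_*(\edub{\Gamma})$ has
\[
E^2_{i,n} = \Tor_i^{\Z\calo}(J,U_n).
\]
We show that this vanishes for $i > 0$ and all $n$. Then
$\calu_n(\edub{\Gamma}) = J \otimes_{\Z\calo} U_n$, and the claim follows.

\emph{Step 2: $J$ is free over $\Z\calo_2$.} Let $V \subseteq \Gamma$ be infinite dihedral. In the chain
of iterated normalizers of $V$, each proper inclusion has index two and halves $\ell$. So the chain
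ends at a self-normalizing group $V^*$. Suppose that $V$ has $2$-power index in some self-normalizing
infinite dihedral group $V'$. If $V \ne V'$, then $N_{V'}V \ne V$, and hence
$N_\Gamma V = N_{V'}V \subseteq V'$. By induction $V' = V^*$.

For each conjugacy class of self-normalizing infinite dihedral subgroups choose one embedding $\psi$
with image in this class. By what we have just seen, every embedding is conjugate to $\psi f$ for a
unique $\psi$ and a unique $f \in \calo_2$. So the $\psi$ form a basis of $J$ over $\Z\calo_2$.

\emph{Step 3: The odd primes.} By Step~2, $\Tor_*^{\Z\calo}(J,U_n)$ is the Koszul homology of
$Q = J \otimes_{\Z\calo_2} U_n$ with respect to the operators
$\theta_p = x_p \otimes 1 - 1 \otimes x_p$. It remains to prove that they form a regular sequence,
that is, that $\theta_p$ is injective on $Q_p = Q/\sum_{q<p} \theta_q Q$.

Restriction along $x_p \colon D \to D$ commutes with assembly maps and so defines an endomorphism
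$y_p$ of $U_n$. The double coset formula gives
\[
y_px_p = 1, \qquad y_p f_{m,k} = f_{m,k}\, y_p \quad \text{if } p \nmid m.
\]
For the first equation, note that the terms of the non-trivial double cosets factor through
$\langle t^p\rangle$, whose assembly map is surjective. For the second, choose $k$ divisible by $p$. Then
there is a single double coset, and $x_p(D) \cap f_{m,k}(D) = f_{m,k}x_p(D)$. Thus $1 \otimes y_p$
descends to $Q_p$, where it is a left inverse of $1 \otimes x_p$.

Extend the $p$-adic valuation to a homomorphism $v \colon \R_{>0} \to \Q$, and grade $J$ by
$v(\ell(\phi))$. The grading is preserved by $\calo_2$ and by $x_q$ for $q \ne p$, so it passes to $Q_p$.
There $1 \otimes x_p$ is injective of degree zero, while $x_p \otimes 1$ has degree one. Looking at the
lowest non-zero component of an element shows that $\theta_p$ is injective.
\end{proof}

\section{Comparisons}\label{sec:comparisons}

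\subsection{Ideas taken from earlier work}

The outline is that of Davis and L\"uck: construct a Poincar\'e pair, apply the Farrell--Jones
Conjecture, and detect the total surgery obstruction on the covering associated to $\pi$.
Propositions~\ref{pro:Pexistence} and~\ref{pro:Puniqueness} are in essence theorems of
L\"uck~\cite{Lu}, who introduced condition (S) and the cellular approach to complements. Lifting cells to
a complement is also used by Kirstein and Kremer~\cite{KK}. The joins in Sections~\ref{sec:singular}
and~\ref{sec:KL} are forms of the pushouts of L\"uck and Weiermann~\cite{LW}, and under \VII{}
Proposition~\ref{pro:KL} is a standard computation. The use of the relative Rothenberg sequence and of the
Eilenberg swindle in this problem goes back to Connolly, Davis and Khan~\cite{CDK15}.

\subsection{Steps that are eliminated}

\begin{enumerate}
\item The proof in~\cite{DL} imports Theorems~1.12, 7.12, 8.9, 9.1, 10.2 and~10.3 of~\cite{Lu}. All of
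this is replaced by Section~\ref{sec:complements}. Duality has to be checked in two degrees only, and the
same cochain $c \colon C_d \to A$, evaluated on $z$, governs both existence and uniqueness.

\item Section~5 of~\cite{DL} proves the Farrell--Jones isomorphism for $\Gamma$ with every decoration, by
an induction involving relative $L$-spectra. We change the decoration only in the relative Wall group,
and use equivariant $L$-homology only with the decoration $\langle -\infty\rangle$.

\item Section~8 of~\cite{DL} computes the connective structure groups and their transfer by means of
Bredon homology and two spectral sequences. The diagram in Section~\ref{sec:existence} makes this
unnecessary. It needs the vanishing of $\cals^{\per}_{d+1}$ only for $\pi$, which is why the hypothesis on
$\UNil_{d+1}$ disappears.

\item The proof of Theorem~\ref{the:uniqueness}~\eqref{uni:simple} in~\cite{DL} rests on a simple homotopy
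classification of complements and a second application of surgery, with decoration $s$. Here it follows
from~\eqref{collar} and the equation $2\tau = 0$.
\end{enumerate}

Section~\ref{sec:cat} has no counterpart in~\cite{DL}. It is needed only for groups to which the argument
given there does not apply.

\subsection{Equivariant Poincar\'e duality}

Kremer~\cite{Kr} has partly generalized and streamlined the assembly computations of~\cite{DL} in the
language of Poincar\'e categories. His Poincar\'e pairs come from equivariant and isovariant Poincar\'e
duality~\cite{HKK,KK}, and thus from genuine equivariant spectra and Klein's embedding theorem. This
machinery reaches fixed sets of positive dimension, which our method does not. His existence theorem
concerns oriented manifolds of dimension at least six with $\pi$ hyperbolic and $G$ of odd prime order, so it
does not cover Theorem~\ref{the:existence}.

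\begin{thebibliography}{99}

\bibitem{BR} M.~Banagl and A.~Ranicki, \emph{Generalized Arf invariants in algebraic $L$-theory},
Adv. Math. 199 (2006), 542--668.

\bibitem{BL} A.~Bartels and W.~L\"uck, \emph{The Borel conjecture for hyperbolic and CAT(0)-groups},
Ann. of Math. 175 (2012), 631--689.

\bibitem{BW} J.~Block and S.~Weinberger, \emph{On the generalized Nielsen realization problem},
Comment. Math. Helv. 83 (2008), 21--33.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Br} K.~S.~Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{Ca} S.~E.~Cappell, \emph{Unitary nilpotent groups and Hermitian $K$-theory. I},
Bull. Amer. Math. Soc. 80 (1974), 1117--1122.

\bibitem{CD} F.~X.~Connolly and J.~F.~Davis, \emph{The surgery obstruction groups of the infinite dihedral
group}, Geom. Topol. 8 (2004), 1043--1078.

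\bibitem{CDK14} F.~Connolly, J.~F.~Davis and Q.~Khan, \emph{Topological rigidity and $H_1$-negative
involutions on tori}, Geom. Topol. 18 (2014), 1719--1768.

\bibitem{CDK15} F.~Connolly, J.~F.~Davis and Q.~Khan, \emph{Topological rigidity and actions on contractible
manifolds with discrete singular set}, Trans. Amer. Math. Soc. Ser. B 2 (2015), 113--133.

\bibitem{CR} F.~Connolly and A.~Ranicki, \emph{On the calculation of UNil}, Adv. Math. 195 (2005), 205--258.

\bibitem{DKR} J.~F.~Davis, Q.~Khan and A.~Ranicki, \emph{Algebraic $K$-theory over the infinite dihedral
group: an algebraic approach}, Algebr. Geom. Topol. 11 (2011), 2391--2436.

\bibitem{DL98} J.~F.~Davis and W.~L\"uck, \emph{Spaces over a category and assembly maps in isomorphism
conjectures in $K$- and $L$-theory}, $K$-Theory 15 (1998), 201--252.

\bibitem{DL} J.~F.~Davis and W.~L\"uck, \emph{On Nielsen realization and manifold models for classifying
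spaces}, arXiv:2303.15765, version of January 2024.

\bibitem{DaLe} M.~W.~Davis and I.~J.~Leary, \emph{Some examples of discrete group actions on aspherical
manifolds}, in: High-dimensional manifold topology, World Scientific, 2003, 139--150.

\bibitem{tD} T.~tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem{HKK} K.~Hilman, D.~Kirstein and C.~Kremer, \emph{Equivariant Poincar\'e duality for cyclic groups of
prime order and the Nielsen realisation problem}, arXiv:2409.02220.

\bibitem{KS} R.~C.~Kirby and L.~C.~Siebenmann, \emph{Foundational essays on topological manifolds,
smoothings, and triangulations}, Princeton University Press, 1977.

\bibitem{KK} D.~Kirstein and C.~Kremer, \emph{Semifree isovariant Poincar\'e spaces and the gap condition},
arXiv:2510.23318.

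\bibitem{Kr} C.~Kremer, \emph{On the Nielsen realisation problem for cyclic groups of prime order},
arXiv:2608.30620.

\bibitem{Lu} W.~L\"uck, \emph{On Brown's problem, Poincar\'e models for the classifying spaces for proper
actions and Nielsen realization}, arXiv:2201.10807.

\bibitem{LuB} W.~L\"uck, \emph{Isomorphism conjectures in $K$- and $L$-theory}, Springer, 2025.

\bibitem{LW} W.~L\"uck and M.~Weiermann, \emph{On the classifying space of the family of virtually cyclic
subgroups}, Pure Appl. Math. Q. 8 (2012), 497--555.

\bibitem{MS} D.~Meintrup and T.~Schick, \emph{A model for the universal space for proper actions of a
hyperbolic group}, New York J. Math. 8 (2002), 1--7.

\bibitem{Mi} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966), 358--426.

\bibitem{Ol} R.~Oliver, \emph{Whitehead groups of finite groups}, Cambridge University Press, 1988.

\bibitem{On} P.~Ontaneda, \emph{Cocompact CAT(0) spaces are almost geodesically complete},
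Topology 44 (2005), 47--62.

\bibitem{RaE} A.~Ranicki, \emph{Exact sequences in the algebraic theory of surgery},
Princeton University Press, 1981.

\bibitem{RaT} A.~Ranicki, \emph{Algebraic $L$-theory and topological manifolds},
Cambridge University Press, 1992.

\bibitem{RaL} A.~Ranicki, \emph{Lower $K$- and $L$-theory}, Cambridge University Press, 1992.

\bibitem{Sw} R.~G.~Swan, \emph{Periodic resolutions for finite groups}, Ann. of Math. 72 (1960), 267--291.

\bibitem{WaF} C.~T.~C.~Wall, \emph{Finiteness conditions for $CW$-complexes}, Ann. of Math. 81 (1965), 56--69.

\bibitem{WaP} C.~T.~C.~Wall, \emph{Poincar\'e complexes. I}, Ann. of Math. 86 (1967), 213--245.

\bibitem{WaS} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, second edition,
American Mathematical Society, 1999.

\end{thebibliography}

\end{document}
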